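\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\hd}{hd}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Up}{\mathsf{Up}}
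\newcommand{\Down}{\mathsf{Down}}

\title{Finiteness of equivariant Markov bases is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider lattices in $\ZZ^{(\NN^d\times[c])}$ that are invariant under the infinite symmetric group. Le and R\"omer showed that for $d=1$ they always have finite equivariant Markov and Gr\"obner bases, and posed the problem of deciding when such bases exist in general. We prove that for every $d\ge3$ both questions are algorithmically undecidable. For $d\ge4$ the question on Markov bases is $\Sigma^0_2$-complete already for kernels of equivariant $0/1$ matrices, and when a finite equivariant Markov basis exists, its degree has no computable bound.
\end{abstract}

\maketitle

\section{Introduction}

A Markov basis of a lattice is a set of moves that connects any two nonnegative vectors whose difference lies in the lattice, without leaving the nonnegative orthant. Diaconis and Sturmfels \cite{DS} introduced these bases for sampling contingency tables and identified them with binomial generating sets of lattice ideals. In particular,
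\[
\text{Gr\"obner basis}\ \Rightarrow\ \text{Markov basis}\ \Rightarrow\ \text{generating set}.
\]
Statistical models come in families in which the numbers of levels grow, and permuting the levels preserves the model. A recurring question in algebraic statistics is whether finitely many moves, up to such permutations, suffice for a whole family.

Le and R\"omer \cite{LR} gave this question a general form. Let $\NN$ be the set of positive integers, let $[c]=\{1,\dots,c\}$, and let $I=\NN^d\times[c]$. The group $\Sym$ of finitary permutations of $\NN$ acts diagonally on the $d$ unbounded indices, and hence on the free abelian group $\ZZ^{(I)}$. A subset of an invariant lattice is an \emph{equivariant} basis of a given kind if the union of its orbits is a basis of that kind. The main problem of \cite{LR} is posed for five kinds of bases. We study the following two cases.
\medskip

\noindent{\bf Problem} (\cite[Problem 3.5]{LR}){\bf.}
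Decide whether a given $\Sym$-invariant lattice $L\subseteq\ZZ^{(I)}$ has a finite equivariant Markov basis, and whether it has a finite equivariant Gr\"obner basis.
\medskip

A finite equivariant generating set always exists by \cite{HM} and \cite[Theorem 5.1]{LR}, so $L$ can be specified by finitely many vectors. For $d=1$ both answers are always positive \cite[Theorem 4.1]{LR}. For larger $d$, finiteness of Markov bases holds for the hierarchical models in the independent set theorem of Hillar and Sullivant \cite{HS}. Draisma, Eggermont, Krone and Leykin \cite{DEKL} extended this to all equivariant monomial maps whose target variables have one unbounded index, and Krone \cite{Kr} obtained finite equivariant Gr\"obner bases in the same generality. On the other hand, finiteness fails for the no three-way interaction model, where $d=2$; see \cite{DS,DO}. One may hope for an effective criterion that separates the two behaviors. Our main result shows that there is none.
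\medskip

\noindent{\bf Theorem \ref{thm-three}.}
Let $d\ge3$. From a Turing machine $T$ one can compute a number $c$ and a finite equivariant generating set of a saturated $\Sym$-invariant lattice $L\subseteq\ZZ^{(\NN^d\times[c])}$ for which the following are equivalent:
\begin{enumerate}
\item $T$ halts on only finitely many inputs;
\item $L$ has a finite equivariant Gr\"obner basis for some term order;
\item $L$ has a finite equivariant Markov basis.
\end{enumerate}
In particular, properties (ii) and (iii) are undecidable.
\medskip

With one more index, the lattice can be taken to be the kernel of an equivariant $0/1$ matrix with at most five ones in each column (Theorem \ref{thm-four}). For kernels of such matrices we determine the exact degree of unsolvability. We also show that no algorithm can tell a lattice with a Gr\"obner basis of degree at most $8$ from one with no finite equivariant Markov basis, and that the degree of a finite basis has no computable bound (Corollary \ref{cor-four}).

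The closest earlier results are the undecidability of orbit-finite integer programming, due to Ghosh, Hofman and Lasota \cite{GHL}, and of membership in certain equivariant ideals, due to Ghosh and Lopez \cite{GL}. These concern a single right-hand side or a single polynomial. A Markov basis must connect all fibers, including those that encode no computation, and any one of them could destroy finiteness. The main work is therefore to control every fiber. We attach a lattice to a directed graph in which some pairs of edges are in conflict, and compute a Gr\"obner basis of it. Cycles without conflicts give moves that no Markov basis can avoid, and everything else is handled by moves of bounded degree. For a suitable graph, the cycles without conflicts come from periodic runs of a stack machine. Unwanted periodic runs are excluded by a recursion that goes back to Hooper \cite{Ho}; see also \cite{BCN,KO,COT}.

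Section \ref{sec-bases} fixes the terminology. The lattice of a graph with conflicts is studied in Section \ref{sec-graphs}, and the stack machine is built in Section \ref{sec-machines}. Section \ref{sec-four} combines the two to treat $0/1$ matrices. In Section \ref{sec-three} we lower the number of unbounded indices to three.

\section{Equivariant bases and designs}
\label{sec-bases}

We begin by recalling the bases of \cite{LR} in multiplicative notation and by describing the matrices that will serve as inputs.

Let $Y$ be a set of variables. We identify the elements of $\ZZ_{\ge0}^{(Y)}$ with monomials and write $u(y)$ for the exponent of $y$ in $u$. Let $L\subseteq\ZZ^{(Y)}$ be a lattice, that is, a subgroup. It is \emph{saturated} if $\ZZ^{(Y)}/L$ is torsion-free. The \emph{fibers} of $L$ are the classes of monomials modulo $L$. The elements $v=v^+-v^-$ of $L$ are called \emph{moves}, and the \emph{degree} of $v$ is the larger of the degrees of the monomials $v^+$ and $v^-$. A set $\B\subseteq L$ is a \emph{Markov basis} if every fiber is connected by steps from $\pm\B$. A move $v\neq0$ is \emph{indispensable} if $\{v^+,v^-\}$ is an entire fiber. Every Markov basis then contains $v$ or $-v$.

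A \emph{term order} is a well-ordering $\prec$ of the monomials that is compatible with multiplication. We only construct \emph{lexicographic} ones: $Y$ is well-ordered, and $u'\prec u$ if the largest variable with $u(y)\ne u'(y)$ satisfies $u(y)>u'(y)$. The \emph{leading term} of a nonzero move $v$ is the larger of $v^+$ and $v^-$. A monomial is \emph{reduced} with respect to $\B$ if no leading term of an element of $\B$ divides it. The smallest monomial of a fiber is reduced, and every monomial is joined to a reduced one by a decreasing path. So $\B$ is a \emph{Gr\"obner basis} in the sense of \cite{LR} exactly when no fiber contains two reduced monomials.

We write $m\to m'$ if the monomials $m,m'$ lie in the same fiber and $m'\prec m$. If $\B$ contains all moves of degree at most $D$, and $m,m'$ have degree at most $D$, then $m$ divides no reduced monomial.

Elements of $\NN$ on which $\Sym$ acts are called \emph{indices}. A set with a $\Sym$-action is \emph{$d$-ary} if it is isomorphic to a stable subset of $I=\NN^d\times[c]$ for some $c$. Our sets will consist of tuples formed from finite data and between $1$ and $d$ indices. Such a set is $d$-ary, since the last index may be repeated. If $Y\subseteq I$, then a lattice in $\ZZ^{(Y)}$ is also a lattice in $\ZZ^{(I)}$, and its fibers there are translates of the old ones. We may therefore work with $d$-ary sets in place of $I$.

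\begin{lemma}
\label{lem-degree}
Let $Y$ be $d$-ary. An invariant lattice in $\ZZ^{(Y)}$ has a finite equivariant Markov (respectively, Gr\"obner) basis if and only if it has a Markov (respectively, Gr\"obner) basis of bounded degree.
\end{lemma}

\begin{proof}
The action preserves degrees. Conversely, a move of degree at most $D$ involves at most $2dD$ indices, so these moves form finitely many orbits. Adding moves to a Markov or Gr\"obner basis yields a basis of the same kind.
\end{proof}

\begin{definition}
A \emph{$d$-ary design} is an equivariant map $\varphi$ from a $d$-ary set of variables $Y$ to the squarefree monomials in a second $d$-ary set, such that every index of $y$ occurs in $\varphi(y)$. Its \emph{lattice} is the kernel of the $0/1$ matrix whose columns are the exponent vectors of the $\varphi(y)$.
\end{definition}

A design is determined by its values on finitely many orbit representatives. The fiber of $u$ consists of the monomials with image $\varphi(u)$. These involve only indices of $\varphi(u)$ and have degree at most $\deg\varphi(u)$. Thus the fibers of a design are finite and computable.

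\section{Lattices of marked graphs}
\label{sec-graphs}

This section contains the basic construction. It assigns a lattice to a directed graph with some extra data, in such a way that the large moves of a Markov basis correspond to certain cycles. No group action is needed here. We write $\tl(e)$ and $\hd(e)$ for the tail and head of an edge, which are assumed to be distinct. Cycles are directed and have no repeated vertices.

\begin{definition}
\label{def-marked}
A \emph{marked graph} is a directed graph $\Gamma=(V,E)$ together with a set $W$ of \emph{markers}, a partition of $W$ into \emph{classes}, and the following data for each edge $e$:
\begin{itemize}
\item a class $W_e$, called the class of $e$;
\item a set $O_e\subseteq W$ of at most three markers, at most two of which lie in $W_e$.
\end{itemize}
The edge $e$ \emph{owns} the markers in $O_e$ and \emph{accepts} those in $A_e=W_e\setminus O_e$. It \emph{conflicts} with an edge $f$ if $A_e\cap O_f\ne\emptyset$. We require:
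\begin{itemize}
\item[(C1)] conflict is a symmetric relation;
\item[(C2)] distinct edges of the same class conflict;
\item[(C3)] edges with the same tail have the same class.
\end{itemize}
A set of edges is \emph{clean} if no two of its members conflict.
\end{definition}

Call the elements of $V\sqcup W$ \emph{resources}, and introduce a symbol $\varepsilon_e$ for each edge. Let $L_\Gamma$ be the lattice of relations of the monomial map
\begin{equation}
\label{eq-map}
\begin{aligned}
p_e&\mapsto \varepsilon_e\cdot\tl(e)\cdot\prod_{w\in O_e}w,&\qquad
z_{e,w}&\mapsto \varepsilon_e\cdot w\quad(w\in A_e),\\
q_e&\mapsto \varepsilon_e\cdot\hd(e)\cdot\prod_{w\in O_e}w,&
t_r&\mapsto r\quad(r\in V\sqcup W).
\end{aligned}
\end{equation}
A fiber is given by its image $\prod_e\varepsilon_e^{b(e)}\prod_r r^{b(r)}$. One may think of $b(e)$ copies of each edge and a stock of $b(r)$ units of each resource. Each copy takes from the stock either one endpoint together with its own markers, or a single marker that it accepts. The variables $t_r$ record what is left. For a set $A$ of resources put $b(A)=\sum_{r\in A}b(r)$.

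Every cycle $C$ gives a move $v_C$, corresponding to the binomial $\prod_{e\in C}q_e-\prod_{e\in C}p_e$. Fix well-orderings of $E$ and $W$. We use a lexicographic order in which the four kinds of variables are arranged as $t<z<p<q$, and the $z_{e,w}$ are ordered first by $e$ and then by $w$.

\begin{theorem}
\label{thm-graph}
Let $\Gamma$ be a marked graph.
\begin{enumerate}
\item If $C$ is a clean cycle, then $v_C$ is indispensable.
\item The moves of degree at most $8$, together with the moves $v_C$ of the clean cycles, form a Gr\"obner basis of $L_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $V=\NN$ and let $E=W$ be the set of pairs $(i,j)$ with $i\ne j$. Sort edges and markers into classes by $i$, and put $O_e=\{e\}$. Two distinct edges conflict exactly when they have the same tail, so every cycle is clean. Hence $L_\Gamma$ has no finite equivariant Markov basis. Long cycles are also the obstruction in the no three-way interaction model. Additional conflicts will allow us to choose which cycles remain obstructions.
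\end{example}

\begin{proof}[Proof of Theorem \ref{thm-graph}]
(i) Consider a monomial in the fiber of $\prod_{e\in C}p_e$. Every marker in the image is owned by an edge of $C$, and so is accepted by no edge of $C$. Hence the monomial contains one of $p_e,q_e$ for each $e\in C$. For degree reasons it contains nothing else. Each vertex of $C$ must be used exactly once, so the monomial is $\prod_{e\in C}p_e$ or $\prod_{e\in C}q_e$.

(ii) Let $u,u'$ be reduced monomials in the fiber given by $b$. We show in three steps that $u=u'$.

\smallskip
\emph{Step 1: the number $h(e)=u(p_e)+u(q_e)$ depends only on the fiber, and the edges with $h(e)>0$ form a clean set.}
Let $x_e$ stand for either $p_e$ or $q_e$. We have
\begin{align*}
x_e\,t_w&\to z_{e,w}\cdots&&(w\in A_e),\\
x_e\,x_f&\to z_{e,w}\,z_{f,w'}\cdots&&(w\in A_e\cap O_f),\\
x_e\,z_{f,w}&\to z_{e,w}\,z_{f,w'}\cdots&&(w\in A_e\cap A_f,\ f\ne e).
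\end{align*}
Here $w'\in A_f\cap O_e$, which exists by (C1) in the second line and by (C2) in the third. The dots denote the product of variables $t_r$ that makes the two images equal. All these monomials have degree at most $8$, so none of the left-hand sides divides $u$. The second line shows that the edges with $h(e)>0$ form a clean set.

Suppose that $h(e)>0$. Then the three lines show that $z_{e,w}$ is the only variable of $u$ whose image contains a given $w\in A_e$. Thus $\sum_wu(z_{e,w})=b(A_e)$. For any edge $e$, this sum equals $b(e)-h(e)$ and is at most $b(A_e)$. It follows that
\[
h(e)=\max\{0,\ b(e)-b(A_e)\}.
\]

\emph{Step 2: $u$ and $u'$ agree in the variables $p_e$, $q_e$, and $t_r$ with $r\in V$.}
Let $F$ be the finite set of edges with $u(q_e)>u'(q_e)$. Take $e\in F$ and put $r=\tl(e)$. Since $q_e\,t_{r}\to p_e\,t_{\hd(e)}$, we have $u(t_r)=0$. By Step 1, (C2) and (C3), $e$ is the only edge with tail $r$ and $h>0$. Counting the occurrences of $r$ gives
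\[
u(p_e)+\sum_{\hd(f)=r}u(q_f)=b(r)\ge u'(p_e)+\sum_{\hd(f)=r}u'(q_f).
\]
As $u(p_e)<u'(p_e)$, some edge with head $r$ belongs to $F$. So if $F$ is nonempty, it contains a cycle $C$. This cycle is clean, and the leading term $\prod_{e\in C}q_e$ of $v_C$ divides $u$, a contradiction. Hence $F=\emptyset$. By symmetry $u(q_e)=u'(q_e)$ for all $e$, and the claim follows.

\smallskip
\emph{Step 3: $u$ and $u'$ agree in the remaining variables.}
Fix a class $W_0$. Form the matrix of exponents $u(z_{e,w})$, with a column for each $w\in W_0$ and a row for each edge of class $W_0$. Add a smallest row $*$ by setting $z_{*,w}=t_w$ and $A_*=W_0$. By Steps 1 and 2, the matrices of $u$ and $u'$ have the same row and column sums.

Suppose that they differ. Let $z_{e,w}$ be the largest variable at which they do, say with $u(z_{e,w})>u'(z_{e,w})$. The difference of the two matrices contains a cycle through the entry $(e,w)$ whose entries alternate in sign. Thus there are rows $f_1,\dots,f_l<e$ and distinct markers $w_1,\dots,w_l,w_{l+1}=w$ with
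\[
w_1\in A_e,\qquad w_1<w,\qquad u(z_{f_i,w_i})>0\ \text{ and }\ w_{i+1}\in A_{f_i}\ \text{ for }i\in[l].
\]
Choose such data with $l$ minimal. Then $f_1$ accepts none of $w_3,\dots,w_{l+1}$, since otherwise the sequence could be shortened. A row fails to accept at most two markers of $W_0$, so $l\le3$. Now
\[
z_{e,w}\prod_{i=1}^lz_{f_i,w_i}\ \to\ z_{e,w_1}\prod_{i=1}^lz_{f_i,w_{i+1}},
\]
and the left-hand side has degree at most $4$ and divides $u$. This is a contradiction.
\end{proof}

\section{Loops of stack machines}
\label{sec-machines}

The clean cycles of our graphs will record periodic runs of a machine with two stacks. A cycle carries no information on how the stacks were filled, so we must control periodic runs from arbitrary, even infinite, stacks.

A \emph{stack machine} $\A$ has a finite set of states, a finite alphabet $\Sigma$, and a finite set $\Theta$ of \emph{transitions}
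\[
\theta=(s,\op,i,\gamma,s'),\qquad \op\in\{\push,\pop\},\quad i\in\{1,2\},\quad\gamma\in\Sigma.
\]
The transition $\theta$ leads from the state $s$ to the state $s'$. It pushes $\gamma$ onto stack $i$, or pops $\gamma$ from stack $i$; the latter is possible only if $\gamma$ is on top. The stacks are infinite words. A \emph{path} is a sequence of consecutive transitions. It is \emph{executable} if it can be carried out starting from some pair of stacks.

The pushes and pops of a path on stack $i$ are matched like opening and closing brackets. The path is \emph{balanced} on stack $i$ if none of them is unmatched. A finite or infinite path is executable if and only if every matched push and pop carry the same symbol. Indeed, the symbols of the unmatched pops can be placed on the initial stacks in the order in which they are needed.

A \emph{loop} is a nonempty closed path whose infinite repetition is executable. Given a state $s_0$, a \emph{tour} is a nonempty executable path from $s_0$ to $s_0$ that does not visit $s_0$ in between. Turing machines are deterministic and take nonnegative integers as inputs.

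\begin{proposition}
\label{prop-machine}
From a Turing machine $T$ one can compute a stack machine $\A$ and a state $s_0$ such that:
\begin{enumerate}
\item every loop visits $s_0$;
\item every tour is balanced on both stacks;
\item the tours correspond bijectively to the inputs $n$ on which $T$ halts, and the length of the tour of $n$ is at least $n$ and at least the running time of $T$ on $n$.
\end{enumerate}
\end{proposition}

We first replace $T$ by a nondeterministic machine $M$ that works with two finite words over an alphabet $\Lambda$ of \emph{letters}. Its instructions push a letter, pop a prescribed letter, or test that a word is empty. It has three phases and never goes back to an earlier one.

In the first phase, $M$ pushes an arbitrary number $n$ of copies of a fixed letter. In the second, it simulates $T$ on $n$ in sweeps. A sweep transfers the tape, on which the state and head position of $T$ are recorded, letter by letter from one word to the other, and then appends a blank. Each pair of sweeps carries out one step of $T$. If $T$ halts, the third phase erases both words and enters the final state.

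The computations of $M$ that start with empty words and reach the final state correspond to the halting inputs of $T$. Moreover:
\begin{equation}
\label{eq-grow}
\text{in any infinite computation of $M$, the lengths of the words are unbounded.}
\end{equation}
This holds from every starting configuration. Indeed, the first phase only pushes, each sweep is finite and lengthens the tape, and the third phase is finite.

On infinite stacks, a sweep could run forever in a periodic manner. To prevent this, $\A$ checks before every instruction that the words are finite. The check must not run periodically either, so it is recursive. This is Hooper's idea \cite{Ho}. The arrangement of the recursive calls below, first of increasing and then of decreasing size, is modeled on the aperiodic machine of \cite{COT}.

The alphabet $\Sigma$ consists of the letters and of \emph{separators}. The separators are a symbol $\bot$ and symbols $\#_{i,s}$, where $s$ is a state at which execution resumes after a call of the procedure $\Scan_i$. The \emph{top word} of stack $i$ consists of the letters above its highest separator. Let $\ell_i\le\infty$ be its length.

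Let $\{i,j\}=\{1,2\}$. To \emph{call} $\Scan_i$ with resumption state $s$ is to push $\#_{i,s}$ onto stack $j$ and go to $\Up_i$. The \emph{size} of this call is the current value of $\ell_i$. The procedure $\Scan_i$ has two phases.
\begin{itemize}
\item[$\Up_i$:] Pop a symbol from stack $i$. If it is a letter $\lambda$, call $\Scan_j$, push $\lambda$ onto stack $j$, and repeat $\Up_i$. If it is a separator, push it back and go to $\Down_i$.
\item[$\Down_i$:] Pop a symbol from stack $j$. If it is a letter $\lambda$, call $\Scan_j$, push $\lambda$ onto stack $i$, and repeat $\Down_i$. If it is $\#_{i,s}$, \emph{return}, that is, go to $s$. Other separators admit no transition.
\end{itemize}
The letter $\lambda$ is stored in the resumption state, so finitely many states suffice.

The \emph{main program} starts at $s_0$ and pushes $\bot\bot$ onto each stack. It then simulates $M$ on the two top words, calling $\Scan_1$ and $\Scan_2$ before every instruction. An emptiness test pops $\bot$ and pushes it back. When $M$ reaches its final state, the program pops $\bot\bot$ from each stack and goes to $s_0$. The four initial pushes and four final pops are the \emph{boundary transitions}. The second copy of $\bot$ is needed only in Section \ref{sec-three}.

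\begin{lemma}
\label{lem-call}
A call of $\Scan_i$ of finite size $n$ returns to its resumption state with both stacks restored. It pops nothing below the separator under the top word of stack $i$, and nothing below the separator that it pushes onto stack $j$. During the call, the height of stack $j$ rises by at least $n$ and falls back. A call of infinite size makes calls of all finite sizes.
\end{lemma}

\begin{proof}
We use induction on $n$. The phase $\Up_i$ moves the $n$ letters to stack $j$ and makes calls of sizes $0,1,\dots,n-1$. The phase $\Down_i$ moves them back and makes calls of sizes $n-1,\dots,0$. All these calls restore the stacks by induction, and the assertions follow. If the size is infinite, then $\Up_i$ makes calls of sizes $0,1,2,\dots$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-machine}]
By Lemma \ref{lem-call}, the tours are exactly the simulations of the computations of $M$ from empty words to the final state. They never pop a symbol of the initial stacks, and they remove everything that they push. This proves (ii) and (iii).

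For (i), suppose that a loop of length $P$ avoids $s_0$, and consider a run that repeats it forever. If the height of a stack does not decrease over one period, then it never falls by more than $P$ between two moments. If it does not increase over one period, then it never rises by more than $P$. By Lemma \ref{lem-call}, every call made during the run therefore has size at most $P$ and returns. From now on we regard each such call as a single step that leaves the stacks unchanged.

If the run reaches the main program, it stays there. As it avoids $s_0$, it then simulates an infinite computation of $M$. The calls before each instruction show that $\ell_1,\ell_2\le P$, which contradicts \eqref{eq-grow}.

So the run stays within the two procedures. Every $\Up$ phase is finite because the sizes of its calls increase, and every $\Down$ phase is finite because they decrease. Hence the run performs infinitely many returns, using separators that lay on the initial stacks.

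Consider such a return from $\Scan_i$, and let $n$ be the value of $\ell_i$ at that moment. Execution resumes in $\Scan_j$ with a stored letter $\lambda$. Before the next return, the phase $\Down_j$ moves the top word of stack $i$, which has length at least $n$, to stack $j$. If $n\ge1$, it makes a call of size at least $n-1$. Therefore $n\le P+1$. Whether execution resumed in $\Up_j$ or in $\Down_j$, the letter $\lambda$ also ends up on stack $j$. So at the next return, which is from $\Scan_j$, we have $\ell_j\ge n+1$. The numbers $n$ attached to successive returns are thus strictly increasing and bounded, which is absurd.
\end{proof}

\section{Undecidability for designs}
\label{sec-four}

We now turn a stack machine into a marked graph with a $\Sym$-action. This yields the following theorem, whose consequences we record before giving the proof.

\begin{theorem}
\label{thm-four}
From a Turing machine $T$ one can compute a $4$-ary design, with lattice $L$, and a term order with the following property. To each input $n$ on which $T$ halts there belongs an integer $N_n$, at least $n$ and at least the running time of $T$ on $n$, such that:
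\begin{enumerate}
\item for each such $n$, the lattice $L$ has an indispensable move of degree $2N_n$ that involves more than $N_n/2$ indices;
\item the moves of degree at most $8$, together with the indispensable moves of the degrees $2N_n$, form a Gr\"obner basis of $L$.
\end{enumerate}
\end{theorem}

Recall that a problem is in $\Sigma^0_2$ if it can be written as $\exists x\,\forall y$ followed by a decidable condition. The set of Turing machines that halt on only finitely many inputs is $\Sigma^0_2$-complete \cite[Theorem IV.3.2]{So}.

\begin{corollary}
\label{cor-four}
Let $d\ge4$, and consider the lattices of $d$-ary designs.
\begin{enumerate}
\item Having a finite equivariant Markov basis is a $\Sigma^0_2$-complete property. Having a finite equivariant Gr\"obner basis for some term order is $\Sigma^0_2$-hard.
\item No algorithm distinguishes the lattices that have a Gr\"obner basis of degree at most $8$ from those that have no finite equivariant Markov basis. In particular, it is undecidable whether a given finite set of moves is an equivariant Markov basis.
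\item Among the designs whose lattice has a finite equivariant Markov basis, no computable function of the design bounds the least degree of such a basis. The same holds for the least $m$ such that there is an equivariant Markov basis using only indices from $[m]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem \ref{thm-four} and Lemma \ref{lem-degree}, both properties hold for $L$ if $T$ halts on finitely many inputs, and both fail otherwise. A finite equivariant Markov basis exists exactly when there is a $D$ such that every fiber is connected by moves of degree at most $D$. Since the fibers are finite and computable, this is a $\Sigma^0_2$ condition.

(ii) Given a Turing machine $S$, let $T$ ignore its input and run $S$ on the empty tape. The first alternative holds if $S$ does not halt, and the second holds if it does. For the last assertion, take orbit representatives of the moves of degree at most $8$.

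(iii) Let $T$ run $S$ on the empty tape when its input is $0$, and diverge on all other inputs. Then $L$ always has a finite equivariant Markov basis. By Theorem \ref{thm-four}(i), either bound would give a computable bound on the running time of $S$ whenever $S$ halts.
\end{proof}

Let $\A$ be the machine of Proposition \ref{prop-machine}. We represent its stacks as linked lists whose addresses are indices. The graph $\Gamma$ has a vertex $(s,a)$ for each state $s$ and each $a=(a_1,a_2)\in\NN^2$. Here $a_i$ is meant to be the address of the top of stack $i$.

For each transition $\theta=(s,\op,i,\gamma,s')$, each $a\in\NN^2$ and each $a'\in\NN$, there is a further vertex $(\theta,a,a')$ and two edges
\[
(s,a)\longrightarrow(\theta,a,a')\longrightarrow(s',\tilde a),
\]
where $\tilde a$ is obtained from $a$ by replacing $a_i$ with $a'$. We call them the \emph{first} and the \emph{second edge}. Let $j=3-i$. The second edge has an \emph{address} $k$ and a \emph{link} $k'$, given by
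\[
(k,k')=(a',a_i)\ \text{ for a push},\qquad (k,k')=(a_i,a')\ \text{ for a pop}.
\]
Thus $k$ is the address of the symbol that is pushed or popped, and $k'$ is the address below it.

There are two kinds of marker classes.
\begin{itemize}
\item For each vertex $(s,a)$ there is a class $\{(s,a)\}\times\Theta\times\NN$. The first edge above has this class and owns the single marker $(s,a;\theta,a')$.
\item For each triple $(\op,i,k)$ there is a class $\{(\op,i,k)\}\times\big((\Sigma\sqcup\Theta)\times\NN\big)$. The second edge above has this class and owns the markers
\[
(\push,i,k;\gamma,k'),\qquad(\pop,i,k;\gamma,k'),\qquad(\op,i,k;\theta,a_j).
\]
\end{itemize}
An edge is determined by the markers that it owns in its own class. It follows that two distinct edges conflict exactly in the following cases:
\begin{itemize}
\item they have the same class;
\item they are the second edges of a push and a pop on the same stack, with the same address but different pairs $(\gamma,k')$.
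\end{itemize}
So (C1) and (C2) hold. Condition (C3) is clear, since each vertex $(\theta,a,a')$ has only one outgoing edge.

A tour can be lifted to a closed walk in $\Gamma$. Give the tops of the two initial stacks distinct addresses, give every pushed symbol an address not used before, and let $a_i$ be the address of the current top of stack $i$. We call this walk a \emph{fresh lift} of the tour.

\begin{lemma}
\label{lem-cycles}
A fresh lift of a tour is a clean cycle. Conversely, the transitions along any clean cycle form a tour when read from a suitable vertex.
\end{lemma}

\begin{proof}
In a fresh lift, the address of the top of a stack determines the whole stack. If a vertex $(s,a)$ were repeated, the transitions in between would restore the state and both stacks, and so would form a loop. By Proposition \ref{prop-machine}(i), they would make up the whole tour. Each vertex $(\theta,a,a')$ determines its predecessor, so the lift is a cycle. Its first edges have distinct tails, hence distinct classes. Every address of a second edge belongs to exactly one push and one pop, and these have the same symbol and link. Therefore the cycle is clean.

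Conversely, traverse a clean cycle infinitely often. We claim that a segment that is balanced on stack $i$ leaves $a_i$ unchanged, and that a push and its matching pop carry the same symbol. We use induction on the length. The segment strictly between a push and its matching pop on stack $i$ is balanced on that stack. By induction, the two have the same address. Since the cycle is clean, they have the same symbol and the same link. Hence the pop restores the value that $a_i$ had before the push. Transitions on the other stack do not affect $a_i$, and the claim follows.

The transitions of the cycle thus form a loop, so the cycle contains a vertex $(s_0,a)$. The transitions from there to the next visit of $s_0$ form a tour. This tour is balanced on both stacks, so by the claim it leads back to $(s_0,a)$. It is therefore the whole cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-four}]
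Let $\Sym$ act on $\Gamma$ and its markers through the indices. Vertices, edges and markers involve at least one and at most three indices. A marker in the class of $e$ has just one index besides those that specify the class, and the latter are indices of $e$. So each $z_{e,w}$ is described by four indices, and \eqref{eq-map} is a $4$-ary design.

Order the edges and markers first by their finite data and then lexicographically by their indices. Let $N_n$ be the length of the tour of $n$. By Lemma \ref{lem-cycles}, the lengths of the clean cycles are exactly the numbers $2N_n$. A fresh lift involves $N_n/2+2$ indices. Now apply Theorem \ref{thm-graph}.
\end{proof}

\begin{remark}
In statistics one usually asks that moves preserve the sample size, that is, have coordinate sum zero. This can be arranged. Replace each $p_e$ and each $q_e$ by a product of $1+|O_e|$ new variables. The resulting saturated lattice has the required property, because the degree of a move's two sides now counts resources. Taking the minimum exponent over the copies of each variable identifies each of its fibers with a fiber of $L_\Gamma$. Hence the existence of a finite equivariant Markov basis is unaffected.
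\end{remark}

\section{Undecidability with three unbounded indices}
\label{sec-three}

The fourth index was needed only in the variables $z_{e,w}$, which compare an index of $e$ with an index of another edge. We now split this comparison among several variables. The price is a monomial map with some negative exponents.

\begin{theorem}
\label{thm-three}
Let $d\ge3$. From a Turing machine $T$ one can compute a number $c$ and a finite equivariant generating set of a saturated $\Sym$-invariant lattice $L\subseteq\ZZ^{(\NN^d\times[c])}$ for which the following are equivalent:
\begin{enumerate}
\item $T$ halts on only finitely many inputs;
\item $L$ has a finite equivariant Gr\"obner basis for some term order;
\item $L$ has a finite equivariant Markov basis.
\end{enumerate}
In particular, properties (ii) and (iii) are undecidable.
\end{theorem}

\subsection{Classes with one index}
We first modify the machine so that the class of a first edge can be specified by a single index.

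\begin{lemma}
\label{lem-refresh}
The machine in Proposition \ref{prop-machine} can be chosen together with a map $\iota$ from its states to $\{1,2\}$ such that, along a fresh lift of any tour, distinct vertices $(s,a)$ give distinct pairs $(s,a_{\iota(s)})$.
\end{lemma}

\begin{proof}
After each transition that is not a boundary transition, insert four steps, using new states: pop the top of stack $1$, push it back, pop the top of stack $2$, and push it back. This does not change the stacks, so deleting the inserted steps from a loop gives a loop of the old machine. Thanks to the second copy of $\bot$, the inserted steps of a tour only touch symbols pushed during that tour. Hence Proposition \ref{prop-machine} remains valid.

Put $\iota(s)=2$ if one of the first three inserted steps starts at $s$, and $\iota(s)=1$ otherwise. A state at which a boundary transition starts occurs only once in a tour. If $\iota(s)=2$, then $a_2$ is the address popped in the third step of the current insertion, and no address is popped twice. In all other cases $a_1$ is the address created in the latest insertion, or by a boundary transition if there has been no insertion yet. There is always a new such address before the state $s$ recurs.
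\end{proof}

Let $\Gamma=(V,E)$ be the graph of this machine, as in Section \ref{sec-four}. We discard the old markers and give each edge a \emph{class} $\kappa$ and two \emph{labels} $\alpha,\beta$:
\[
\begin{array}{llll}
\text{first edge:}&\kappa=(s,a_{\iota(s)}),&\alpha=a_{3-\iota(s)},&\beta=(\theta,a'),\\[2pt]
\text{second edge:}&\kappa=(\op,i,k),&\alpha=(\gamma,k'),&\beta=(\theta,a_j).
\end{array}
\]
Each of $\kappa,\alpha,\beta$ involves one index. Together they determine the edge, and we write $e=(\kappa,\alpha,\beta)$. For the class of a second edge, let $\bar\kappa$ be obtained from $\kappa$ by exchanging $\push$ and $\pop$. For the class of a first edge, let $\bar\kappa=\kappa$.

In this section, two distinct edges $(\kappa,\alpha,\beta)$ and $(\kappa',\alpha',\beta')$ \emph{conflict} if $\kappa'=\kappa$, or if $\kappa'=\bar\kappa$ and $\alpha'\ne\alpha$. Conditions (C1)--(C3) still hold. This relation contains the old one, and the only new conflicts are between first edges. By Lemma \ref{lem-refresh}, fresh lifts are still clean. So Lemma \ref{lem-cycles} remains true.

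\subsection{The lattice}
The \emph{resources} are now the vertices, \emph{markers} $m^1_{\kappa,\alpha}$, $m^2_{\kappa,\beta}$, and \emph{vouchers} $n^1_{\kappa,\alpha}$, $n^2_{\kappa,\beta}$, for all classes and all labels of the appropriate form. For $e=(\kappa,\alpha,\beta)$ let $\mu_e$ be the product of the markers $m^1_{\kappa',\alpha}$ with $\kappa'\in\{\kappa,\bar\kappa\}$. Let $L$ be the lattice of relations of the map
\begin{align*}
p_e&\mapsto\varepsilon_e\cdot\tl(e)\cdot\mu_e\,m^2_{\kappa,\beta},&
y_e&\mapsto\varepsilon_e\,\mu_e\,n^2_{\kappa,\beta},&
t_r&\mapsto r,\\
q_e&\mapsto\varepsilon_e\cdot\hd(e)\cdot\mu_e\,m^2_{\kappa,\beta},&
z_e&\mapsto\varepsilon_e\,n^1_{\kappa,\alpha},&
g^\nu_{\kappa,\lambda,\lambda'}&\mapsto m^\nu_{\kappa,\lambda'}/n^\nu_{\kappa,\lambda},
\end{align*}
where $r$ is a resource, $\nu\in\{1,2\}$, and $\lambda\ne\lambda'$ are labels. We call the variables $g^\nu_{\kappa,\lambda,\lambda'}$ \emph{converters}: they obtain a voucher from a marker with a different label. Every variable involves at most three indices, and $L$ is saturated and $\Sym$-invariant.

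We use a lexicographic order with $t<g<z<y<p<q$, in which the converters are ordered first by their voucher and then by their marker. The moves $v_C$ are defined as before.

\begin{proposition}
\label{prop-three}
The moves $v_C$ of the clean cycles are indispensable. Together with the moves of degree at most $15$, they form a Gr\"obner basis of $L$.
\end{proposition}

\begin{proof}
Describe a fiber by exponents $b(e)$ and $b(r)$ as before; those of the vouchers may be negative. Put
\[
B^\nu(\kappa,\lambda)=b(n^\nu_{\kappa,\lambda})+\sum_{\lambda'\ne\lambda}b(m^\nu_{\kappa,\lambda'}).
\]
For a monomial $u$ in the fiber, let $Z(\kappa,\alpha)$ be the sum of the $u(z_e)$, and $Y(\kappa,\beta)$ the sum of the $u(y_e)$, over the edges $e$ with the indicated class and label. Counting vouchers and markers gives
\begin{equation}
\label{eq-cap}
Z(\kappa,\alpha)\le B^1(\kappa,\alpha),\qquad Y(\kappa,\beta)\le B^2(\kappa,\beta).
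\end{equation}
The inequality with right-hand side $B^\nu(\kappa,\lambda)$ is strict only if $u$ contains $t_r$ for $r=n^\nu_{\kappa,\lambda}$, or a variable other than $g^\nu_{\kappa,\lambda,\lambda'}$ whose image contains some $m^\nu_{\kappa,\lambda'}$ with $\lambda'\neq\lambda$.

Let $C$ be a clean cycle and consider the fiber of $\prod_{e\in C}p_e$. Both bounds in \eqref{eq-cap} vanish for the class and labels of each edge of $C$. So a monomial in this fiber contains one of $p_e,q_e$ for each $e\in C$. These use up all markers and vertices. Hence there are no converters, and then no variables $t_r$ either. As in Theorem \ref{thm-graph}(i), the move $v_C$ is indispensable.

Now let $u,u'$ be reduced monomials in an arbitrary fiber. An edge $e$ is \emph{held} in $u$ if $p_e$ or $q_e$ divides $u$, and \emph{active} if $p_e$, $q_e$ or $y_e$ divides $u$. Dots again denote products of variables $t_r$. All replacements in Steps 1 and 2 have degree at most $10$.

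\smallskip
\emph{Step 1: the numbers $Z(\kappa,\alpha)$ depend only on the fiber.}
Let $e=(\kappa,\alpha,\beta)$, and let $x_e$ stand for any of $p_e,q_e,y_e$. For $\alpha'\ne\alpha$ we have
\begin{equation}
\label{eq-four}
\begin{aligned}
x_e\,t_r&\to z_e\cdots&&(r=n^1_{\kappa,\alpha}),\\
x_e\,t_r&\to z_e\,g^1_{\kappa,\alpha,\alpha'}\cdots&&(r=m^1_{\kappa,\alpha'}),\\
x_e\,g^1_{\kappa,\alpha'',\alpha'}&\to z_e\,g^1_{\kappa,\alpha,\alpha'}\,g^1_{\kappa,\alpha'',\alpha}\cdots&&(\alpha''\ne\alpha,\alpha'),\\
x_e\,x_f&\to z_e\,z_f\,g^1_{\kappa,\alpha,\alpha'}\,g^1_{\kappa',\alpha',\alpha}\cdots&&(f=(\kappa',\alpha',\beta'),\ \kappa'\in\{\kappa,\bar\kappa\}).
\end{aligned}
\end{equation}
The left-hand sides cover every way in which the first inequality in \eqref{eq-cap} can be strict. So if $e$ is active, then $Z(\kappa,\alpha)=B^1(\kappa,\alpha)$. Writing $b(\kappa,\alpha)$ for the sum of the $b(e)$ over the edges with this class and label, we obtain in all cases
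\[
Z(\kappa,\alpha)=\min\{b(\kappa,\alpha),\ B^1(\kappa,\alpha)\}.
\]
By the last line of \eqref{eq-four}, all active edges of the classes $\kappa$ and $\bar\kappa$ have the same first label. If $\kappa$ has active edges, we denote this label by $\alpha_\kappa$. It is the unique label with $b(\kappa,\alpha)>B^1(\kappa,\alpha)$, so it too depends only on the fiber.

\smallskip
\emph{Step 2: the number $h(e)=u(p_e)+u(q_e)$ depends only on the fiber, and the held edges form a clean set.}
Let $e=(\kappa,\alpha,\beta)$ be held. In this step $x_e$ stands for $p_e$ or $q_e$. For $f=(\kappa,\alpha,\beta')$ with $\beta'\ne\beta$ we have
\[
x_e\,z_f\to z_e\,y_f\,g^2_{\kappa,\beta',\beta}\cdots.
\]
Hence $u(z_e)=Z(\kappa,\alpha)$. Since all active edges of class $\kappa$ have first label $\alpha$, we also have $u(y_e)=Y(\kappa,\beta)$.

The replacements \eqref{eq-four} remain valid with $y$ in place of $z$, superscript $2$ in place of $1$, and second labels in place of first labels, where the last line now concerns a held edge $f=(\kappa,\alpha,\beta')$ with $\beta'\ne\beta$. They show that $Y(\kappa,\beta)=B^2(\kappa,\beta)$, and that $e$ is the only held edge of its class. Together with Step 1, the latter shows that the held edges form a clean set. For an arbitrary edge we have $u(z_e)\le Z(\kappa,\alpha)$ and $u(y_e)\le B^2(\kappa,\beta)$. Therefore
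\[
h(e)=\max\{0,\ b(e)-Z(\kappa,\alpha)-B^2(\kappa,\beta)\}.
\]

\emph{Step 3: $u$ and $u'$ agree in the variables $p_e$, $q_e$, and $t_r$ with $r\in V$.}
Step 2 of the proof of Theorem \ref{thm-graph} applies without change.

\smallskip
\emph{Step 4: $u$ and $u'$ agree in the remaining variables.}
If an edge $e$ is not of the form $(\kappa,\alpha_\kappa,\beta)$, then $u(z_e)=u'(z_e)=b(e)$ and $u(y_e)=u'(y_e)=0$. We regard the other variables as the arcs of a network. Its nodes are the markers, the vouchers, the edges $e=(\kappa,\alpha_\kappa,\beta)$, a node $o_\kappa$ for each class, and a node $*$. The arcs are
\[
y_e\colon e\longrightarrow n^2_{\kappa,\beta},\qquad
z_e\colon e\longrightarrow o_\kappa,\qquad
g^\nu_{\kappa,\lambda,\lambda'}\colon n^\nu_{\kappa,\lambda}\longrightarrow m^\nu_{\kappa,\lambda'},\qquad
t_r\colon *\longrightarrow r,
\]
where $r$ is a marker or a voucher. A circulation is an integer flow that is conserved at every node. Conservation at $o_\kappa$ and at the nodes $e$ says that the total exponents of the $z_e$ and of the $y_e$ in class $\kappa$ are unchanged, so the factors $\mu_e$ cancel. Hence every circulation is a move. By Steps 1--3, the difference of the exponent vectors of $u$ and $u'$ is a circulation.

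A \emph{circuit} is a closed walk without repeated nodes that may traverse arcs forward or backward. Call it \emph{improving} if its forward arcs divide $u$ and its largest arc is forward. Suppose that $u\ne u'$, say $u'\prec u$. Their difference is a sum of circuits without cancellation, and one passing through the largest differing variable is improving. Choose a shortest improving circuit.

Removing $*$ splits the network into parts indexed by the pairs $(\nu,\kappa)$, so the circuit stays within one part and $*$. It passes through $*$ and $o_\kappa$ at most once. Thus it has at most two arcs $t_r$ and at most four arcs $y_e,z_e$.

Suppose that it has four forward converters other than its largest arc. List them as $n_i\longrightarrow m_i$, $i=1,\dots,4$, in the order in which they follow the largest arc. The vouchers $n_3,n_4$ are distinct, so for some $i\in\{3,4\}$ the label of $n_i$ differs from that of $m_1$. Replace the part of the circuit from $m_1$ to $n_i$ by the arc $n_i\longrightarrow m_1$, traversed backward. This gives a shorter circuit with no new forward arcs.

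The new arc is smaller than the largest arc. This is clear if the largest arc is some $y_e$ or $z_e$. Otherwise the largest arc is a forward converter. Its voucher differs from $n_i$, and it exceeds the arc $n_i\longrightarrow m_i$, so its voucher is larger than $n_i$. The shorter circuit is therefore improving, a contradiction.

So there are at most four forward converters. All arcs at a marker point into it, so each backward converter is preceded by a forward converter or by a forward arc $t_r$. Only one arc of the latter kind can occur, which leaves at most five backward converters. The circuit thus has at most $2+4+4+5=15$ arcs. It is a move of degree at most $15$ whose leading term divides $u$. This contradiction shows that $u=u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
The set of variables is $3$-ary, hence $d$-ary for all $d\ge3$. The images of the $p_e$ and $t_r$ are multiplicatively independent, and every other variable is expressed in terms of these by a move of degree at most $15$. So the moves of degree at most $15$ generate $L$, and orbit representatives for them can be computed from $T$.

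By Lemma \ref{lem-cycles} and Proposition \ref{prop-machine}(iii), the clean cycles have bounded length if and only if (i) holds. Proposition \ref{prop-three} and Lemma \ref{lem-degree} now give (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (i). The implication (ii) $\Rightarrow$ (iii) holds for every lattice.
\end{proof}

Since finite equivariant Markov and Gr\"obner bases always exist for $d=1$, a single value of $d$ is left. Our construction does not reach it: a converter needs one index for its class and one for each of the two labels that it compares.

\begin{problem}
Is it decidable whether a $\Sym$-invariant lattice in $\ZZ^{(\NN^2\times[c])}$ has a finite equivariant Markov basis?
\end{problem}

\end{document}
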